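\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Id}{\mathrm{Id}}
\renewcommand{\d}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{\bf Exact asymptotics in the vanishing viscosity limit\\ for convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

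\begin{document}
\maketitle

\begin{abstract}
We identify the leading term of the vanishing viscosity error for Hamilton-Jacobi equations with a Tonelli Hamiltonian and a possibly degenerate diffusion matrix, with no assumption on the singularities of the limit. For real-analytic data, the error equals $\theta\,\eps\log\eps+O(\eps\log\log(1/\eps))$ at every point, and a similar expansion holds for its uniform norm on compact boxes. The remainder is optimal. The coefficient $\theta$ is an anisotropic analogue of the real log canonical threshold of the action, and it governs which optimal trajectories survive the small noise limit. These results come from a nonlinear version of Laplace's method, which applies although the equation cannot be linearised, and which remains valid to leading order for all smooth data. The proof builds Gaussian barriers around thin curved ellipsoids, and covers the sublevel sets of the action by polylogarithmically many of them.
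\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $T>0$ and $d\ge1$ are fixed. We study, as $\eps\to0$, the equation
\begin{equation}\label{eq:HJB}
\begin{cases}
-\partial_t\varphi^\eps_t+H(x,\nabla\varphi^\eps_t)=\frac{\eps}{2}\Tr[a(x)\nabla^2\varphi^\eps_t]&\text{in }[0,T)\times\R^d,\\
\varphi^\eps_T=g,
\end{cases}
\end{equation}
under the following standing assumptions.
\begin{itemize}
\item $H$ is smooth, and $H(x,p)/|p|\to\infty$ as $|p|\to\infty$, uniformly in $x$. On each set $\R^d\times B_R$, $H$ and all its derivatives are bounded and $\nabla_p^2H\ge c_R\Id$ with $c_R>0$.
\item $a$ is bounded and Lipschitz, with values in the positive semidefinite matrices.
\item $g$ is Lipschitz and semiconcave.
\end{itemize}
For $\eps\in(0,1]$, $\varphi^\eps$ denotes any continuous viscosity solution such that $\varphi^\eps-g$ is bounded. Comparison with a mollification of $g$ makes this bound uniform in $\eps$. The solution $\varphi^0$ of the first-order equation is the value function associated with $g$ and the Lagrangian $L(x,v):=\sup_p\{-p\cdot v-H(x,p)\}$. We abbreviate
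\[ \ell:=\log(1/\eps). \]
The worst possible size of the error was found recently.

\begin{theorem}[Worst-case rate \cite{CD25a,CD25b,CiG25}]\label{thm:known}
If $a=\Id$ and $H$ satisfies standard growth conditions, then $|\varphi^\eps-\varphi^0|\le C\eps\ell$. This order is attained in examples.
\end{theorem}

Both \cite{CD25a} and \cite{CD25b} ask how this rate and its prefactor are related to the singularities of $\varphi^0$. We answer this question by computing the error itself.

Let $\gamma_v$ be the extremal of $L$ with $\gamma_v(0)=x$ and $\dot\gamma_v(0)=v$. For $t<T$, its excess cost is
\[ J_{t,x}(v):=\int_0^{T-t}L(\gamma_v,\dot\gamma_v)\,\d s+g(\gamma_v(T-t))-\varphi^0_t(x)\ \ge0. \]
The zero set $\M$ of $J_{t,x}$ consists of the initial velocities of the optimal trajectories. We measure the sublevel sets of $J_{t,x}$ with slightly bent ellipsoids. For $\eta\le1/2$, an \emph{$\eta$-ellipsoid} is a set
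\[ \B=\Psi(\Sigma^{1/2}\overline B_1),\qquad 0\le\Sigma\le\eta^2\Id,\qquad \Psi:\R^d\to\R^d,\quad \Lip(\Psi-\mathrm{id})\le\eta, \]
given together with $\Psi$ and the symmetric matrix $\Sigma$. Its centre is $\Psi(0)$, and $c\B$ is obtained by changing $\Sigma$ into $c^2\Sigma$. With $Q:=\nabla_v^2L(x,\Psi(0))$, we define its \emph{weighted entropy} by
\begin{equation}\label{eq:h}
h_\eps(x,\B):=\frac12\Tr\Big[\hat a\,\log\big(\Id+\eps^{-1}\hat\Sigma\big)\Big],\qquad \hat a:=Q^{1/2}a(x)Q^{1/2},\quad\hat\Sigma:=Q^{1/2}\Sigma Q^{1/2}.
\end{equation}
For a compact set $\K\subset[0,T)\times\R^d$, let
\[ \Theta_\eps(\K):=\sup\big\{h_\eps(x,\B):\ (t,x)\in\K,\ \B\text{ an $\ell^{-2}$-ellipsoid contained in }\{J_{t,x}\le\eps\}\big\}. \]

\begin{theorem}[Exact rate]\label{thm:rate}
Assume that $H$ is real-analytic and that $g$ is subanalytic, for instance real-analytic. For every $(t,x)\in[0,T)\times\R^d$, the limit $\theta(t,x):=\lim_{\eps\to0}\Theta_\eps(\{(t,x)\})/\ell$ exists, and
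\begin{equation}\label{eq:expansion}
\varphi^\eps_t(x)=\varphi^0_t(x)+\theta(t,x)\,\eps\log\eps+O(\eps\log\ell).
\end{equation}
If $a$ and $\K$ are subanalytic, then $\theta(\K):=\lim_{\eps\to0}\Theta_\eps(\K)/\ell$ exists as well, and
\[ \max_\K|\varphi^\eps-\varphi^0|=\theta(\K)\,\eps\ell+O(\eps\log\ell). \]
\end{theorem}

The minimisers may be arbitrarily degenerate, and $\M$ may be a singular set of any dimension. Section \ref{sec:examples} gives closed formulas for $\theta$ and shows that the remainder cannot be reduced. Behind Theorem \ref{thm:rate} lies a variational formula for $\varphi^\eps$, which is uniform across shocks and caustics. Define the free energy
\[ F^\eps(t,x):=\inf\Big\{\max_\B J_{t,x}-\eps\,h_\eps(x,\B):\ \B\text{ an $\ell^{-2}$-ellipsoid contained in }\{J_{t,x}\le1\}\Big\}. \]

\begin{theorem}[Nonlinear Laplace formula]\label{thm:laplace}
The following estimates hold on every compact set $\K\subset[0,T)\times\R^d$, for small $\eps$.
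\begin{enumerate}[(i)]
\item If $H$ is real-analytic and $g$ is subanalytic, then $|\varphi^\eps-\varphi^0-F^\eps|\le C\eps\log\ell$.
\item If $g\in\mathcal C^n$ with $n\ge2$, then $|\varphi^\eps-\varphi^0-F^\eps|\le\frac Cn\,\eps\ell+C_n\,\eps\log\ell$, where $C$ does not depend on $n$. In particular, $\varphi^\eps=\varphi^0+F^\eps+o(\eps\ell)$ for smooth $g$.
\end{enumerate}
\end{theorem}

The proof has two independent parts. Section \ref{subsec:SC} only uses the standing assumptions. It shows that an ellipsoid inside a sublevel set of $J_{t,x}$ gives an upper bound on $\varphi^\eps$, and that a covering by $N$ ellipsoids gives a lower bound, with a loss of order $\eps\log N$. Section \ref{subsec:tame} shows that for subanalytic sets the two bounds match, with $N$ polynomial in $\ell$.

\subsection{From rates to asymptotics}

The rate $\sqrt\eps$ goes back to Fleming \cite{Fle64} and to Crandall and Lions \cite{CL84}. For $H=|p|^2/2$ and $d=1$, the rate $\eps\ell$ appears in \cite{QSTY24}. It was proved in all dimensions by Chaintron and Daudin \cite{CD25a,CD25b} and by Cirant and Goffi \cite{CiG25}. More recently, Qi \cite{Qi26} obtained it for limit equations that contain a degenerate diffusion. Liu, Tran and Yu \cite{LTY26} obtained it for the homogenization of quadratic equations, along with an $O(\eps)$ bound at points of twice differentiability. These are upper bounds on the error, whose sharpness is checked on explicitly solvable examples.

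Actual expansions of $\varphi^\eps$ are known in three situations. The first is the region of strong regularity, where the minimiser is unique and nondegenerate. There, Fleming \cite{Fle71} and Fleming and Souganidis \cite{FS86} expand $\varphi^\eps$ in powers of $\eps$, and $\theta=0$. The second is the theory of one-dimensional conservation laws, where matched asymptotics describe shocks and their generic formation \cite{Ili92,CG22,ACG25}. The third is the case in which the Cole-Hopf transform applies, see Section \ref{subsec:Laplace}. To our knowledge, even the existence of $\lim(\varphi^\eps-\varphi^0)/(\eps\log\eps)$ at singular points was unknown beyond these cases.

Our proof borrows several ideas. Exponential averaging of subsolutions was used by Dupuis and Wang \cite{DW07} for importance sampling. The passage from semialgebraic to smooth data through Taylor polynomials follows Yomdin \cite{Yom87}. Our covering lemma rests on a decomposition theorem of Kurdyka and Parusi\'nski \cite{KP06}. Coverings with polylogarithmically many charts of a different kind are constructed in \cite{CFY19}.

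\subsection{Stochastic control and selection of trajectories}\label{subsec:control}

Suppose that $a=\sigma\sigma^\top$ with $\sigma$ bounded and Lipschitz, and consider the problem
\begin{equation}\label{eq:control}
\inf_\alpha\E\Big[\int_t^TL(X_s,\alpha_s)\,\d s+g(X_T)\Big],\qquad \d X_s=\alpha_s\,\d s+\sqrt\eps\,\sigma(X_s)\,\d W_s,\quad X_t=x.
\end{equation}
Whenever we discuss controls, we assume that for each Lipschitz terminal cost the value function solves \eqref{eq:HJB} in the above sense. This is classical, for instance, when $a$ is constant and invertible and $H$ grows as in \cite{CD25b}, see \cite{FS06}.

The control problem suggests a heuristic reading of \eqref{eq:h}. After a time $s$, the noise has blurred the mean velocity at the scale $\sqrt{\eps/s}$. No correction is needed in those directions where the set of nearly optimal velocities is wider than this scale. Per unit time, this saves $\eps/(2s)$ times the trace of $\hat a$ on these directions. Integrating in $s$ gives $\eps h_\eps$.

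One therefore expects the noise to favour minimisers around which this saving is largest. Fix $(t,x)$ and $v\in\M$. Restrict the supremum that defines $\Theta_\eps(\{(t,x)\})$ to ellipsoids centred in $B(v,\rho)$, divide by $\ell$, take the upper limit as $\eps\to0$, and let $\rho\to0$. This defines a \emph{local exponent} $\vartheta(v)$. It is upper semicontinuous, and $\max_\M\vartheta=\theta(t,x)$ by compactness.

\begin{theorem}[Selection]\label{thm:selection}
Assume that $H$ is real-analytic and that $g$ is subanalytic. Let $X^\eps$ be driven by controls that are optimal in \eqref{eq:control} up to $o(\eps\ell)$. Then the distance from $X^\eps_T$ to
\[ \{\gamma_v(T-t):\ v\in\M,\ \vartheta(v)=\max\nolimits_\M\vartheta\} \]
tends to $0$ in probability.
\end{theorem}

Distinct optimal trajectories have distinct endpoints (see the proof of Lemma \ref{lem:field}), so this is a selection principle for trajectories.

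\subsection{Comparison with Laplace's method}\label{subsec:Laplace}

When $H=|p|^2/2$ and $a=\Id$, the Cole-Hopf transform gives
\begin{equation}\label{eq:CH}
\varphi^\eps_t(x)-\varphi^0_t(x)=-\eps\log\Big[\Big(\frac{T-t}{2\pi\eps}\Big)^{d/2}\int_{\R^d}e^{-J_{t,x}(v)/\eps}\,\d v\Big].
\end{equation}
For analytic $g$, the theory of Laplace integrals \cite{AGV88} then yields $\theta=d/2-\lambda$, where $\lambda$ is the real log canonical threshold of $J_{t,x}$. The selection of minimisers is that of Gibbs measures \cite{Hwa80}.

This linearisation requires $\nabla^2_pH$ to be proportional to $a$. In general there is no integral to expand, and the answer is different. The entropy \eqref{eq:h} is the logarithm of a volume only when $\hat a$ is scalar. Otherwise it also depends on the orientation of the set at each scale. Thus $\theta$ is not determined by the singularity type of $J_{t,x}$, and the noise can single out two points on a whole sphere of equally degenerate minimisers (Example \ref{ex:sphere}).

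\subsection{Limitations and open questions}

\begin{itemize}
\item We do not compute the coefficient of $\eps\log\ell$. In the linear case it is given by the multiplicity of the threshold.
\item Our constants are not claimed to be uniform as $t\to T$.
\item Theorem \ref{thm:laplace} fails for general semiconcave $g$ (Example \ref{ex:cantor}). A formula for such data would need a weighted notion of dimension for fractal sets.
\item Analogous formulas for homogenization and for mean-field control remain to be found.
\end{itemize}

\section{Proof of the main results}

We fix $\K$ and $(t,x)\in\K$, and we write $\tau=T-t$, $J=J_{t,x}$ and $h_\eps(\B)=h_\eps(x,\B)$. The parameter $\eps$ is small, and the constants $c,C>0$ depend only on the data and on $\K$.

We freely use basic facts from the calculus of variations \cite{CS04}. The function $\varphi^0$ is Lipschitz and optimal trajectories are extremals. Conservation of energy and superlinearity make $\{J\le1\}$ uniformly bounded. On bounded sets, $J$ is Lipschitz and semiconcave. Since $J\ge0$, its supergradients are bounded there by $C\sqrt J$, so that
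\begin{equation}\label{eq:sqrt}
\sqrt J\ \text{ is Lipschitz on bounded sets.}
\end{equation}
For ellipsoids centred in a bounded set, diagonalising $\hat\Sigma$ gives
\begin{equation}\label{eq:hprop}
0\le h_\eps(\B)\le C\ell,\qquad |h_{\eps'}(\rho\B)-h_\eps(\B)|\le C\,|\log(\rho^2\eps/\eps')|.
\end{equation}

\subsection{Semiconcave setting}\label{subsec:SC}

The function $u^\eps(s,y):=\varphi^\eps_{t+s}(y)-\varphi^0_t(x)$ solves $\N u^\eps=0$, where
\[ \N u:=-\partial_su+H(y,\nabla u)-\tfrac\eps2\Tr[a(y)\nabla^2u]. \]
We only compare $u^\eps$ with explicit barriers. These are smooth, or are subsolutions touched from below at each point by a smooth function that satisfies the inequality there. Such comparisons follow from the definition of viscosity solutions, after perturbing the barrier by a small multiple of $\tau-s$.

Choose $K>1+\Lip(\varphi^0)$ such that $|\nabla_vL(x,v)|<K$ whenever $(t,x)\in\K$ and $J_{t,x}(v)\le1$. For $s\in(0,\tau]$, let
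\[ A(s,y):=\min\Big\{K|\xi(0)-x|+\int_0^sL(\xi,\dot\xi)\ :\ \xi(s)=y\Big\}. \]

\begin{lemma}[Field of extremals]\label{lem:field}
There exists $\delta_0>0$, depending only on the data and on $\K$, such that the following holds.
\begin{enumerate}[(i)]
\item $K|y-x|-C\le A(s,y)\le K|y-x|+Cs$. At each point, $A$ is touched from above by a smooth function $\tilde A$ which satisfies, at this point, $|\nabla\tilde A|\le C$, $\nabla^2\tilde A\le Cs^{-1}\Id$ and $\partial_s\tilde A+H(y,-\nabla\tilde A)=0$.
\item If $A(\tau,y)+g(y)-\varphi^0_t(x)\le\delta_0$, then this quantity equals $J(v)$ for some $v$ with $\gamma_v(\tau)=y$.
\item If $J(v_0)\le\delta_0$ and $s\in(0,\tau]$, then $v\mapsto\gamma_v(s)$ is a diffeomorphism from $B(v_0,\delta_0)$ onto its image, and $A(s,\gamma_v(s))=\int_0^sL(\gamma_v,\dot\gamma_v)$. Its inverse $Z(s,\cdot)$ satisfies
\[ s\nabla Z=\Id+O(s),\quad |(s\nabla Z)^{-1}|\le C,\quad |\nabla^2Z|\le Cs^{-2},\quad s\nabla^2A=\nabla_v^2L(x,Z)+O(s). \]
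\end{enumerate}
\end{lemma}

\begin{proof}
A minimiser $\xi$ for $A(s,y)$ is an extremal. Its initial momentum $\nabla_vL(\xi(0),\dot\xi(0))$ has norm at most $K$, with equality if $\xi(0)\ne x$. In particular, its speed is bounded.

(i) The lower bound follows from $L\ge K|v|-C$, and the upper bound from the constant curve. For $\tilde A(s',y')$, take the cost of the curve $\rho\mapsto\xi(\rho s/s')+(y'-y)\rho/s'$ on $[0,s']$. The first variation formula gives the equation, and differentiating twice gives the bound on the Hessian.

(ii) The quantity in question is at least $|\xi(0)-x|$, by the choice of $K$. Along a sequence of points for which it tends to $0$, the minimisers $\xi$ therefore accumulate, in $\mathcal C^1$, at optimal trajectories. Their initial momenta eventually have norm less than $K$, so they start at $x$.

(iii) The map $\Gamma(s,x,v):=(\gamma_v(s)-x)/s$ is smooth up to $s=0$, where it equals $v$. Let $J(v)=0$, and let $\tilde g\ge g$ be a quadratic polynomial that equals $g$ at $\gamma_v(\tau)$. Any optimal trajectory with this endpoint is optimal for $\tilde g$, hence has terminal momentum $-\nabla\tilde g$. So $\gamma_v$ is the only one.

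Moreover, the second variation of the problem with cost $\tilde g$ is nonnegative. If $\partial_v\Gamma(s,x,v)$ were singular for some $s\in(0,\tau]$, a nonzero Jacobi field would vanish at $0$ and at $s$. Extended by zero to $[0,\tau]$, it would minimise the second variation. It would thus be a $\mathcal C^1$ Jacobi field satisfying the linearised terminal condition. It would then vanish at $\tau$ together with its derivative, which is impossible. So $\partial_v\Gamma$ is invertible on $[0,\tau]$.

Next, let $(t_n,x_n,v_n,s_n)\to(t,x,v,s)$ with $J_{t,x}(v)=0$. Let $\xi_n$ be a minimiser for the value of $A$, relative to $x_n$, at $(s_n,\gamma_{v_n}(s_n))$. We claim that $(\xi_n(0),\dot\xi_n(0))\to(x,v)$. If $s>0$, any limit of $\xi_n$, followed by $\gamma_v$ on $[s,\tau]$, has total cost at most $\varphi^0_t(x)$. It therefore starts at $x$ and is optimal, so it equals $\gamma_v$. If $s=0$ and $\dot\xi_n(0)\to v'$ along a subsequence, we compare $\xi_n$ with $\gamma_{v_n}$ and divide by $s_n$ to get
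\[ K|v-v'|+L(x,v')\le L(x,v). \]
Convexity of $L$ and $|\nabla_vL(x,v)|<K$ force $v'=v$. This proves the claim. For large $n$, it gives $\xi_n(0)=x_n$, and the local injectivity of $\Gamma$ then gives $\xi_n=\gamma_{v_n}$.

Compactness and the inverse function theorem now provide $\delta_0$. The estimates follow from $\partial_v\Gamma=\Id+O(s)$ and $\nabla A(s,\gamma_v(s))=\nabla_vL(\gamma_v(s),\dot\gamma_v(s))$.
\end{proof}

We now attach barriers to an $\ell^{-2}$-ellipsoid $\B$ whose centre $v_0$ satisfies $J(v_0)\le\delta_0$. Given a sign $\pm$ and a constant $\Lambda>0$, set $s_0:=\eps\ell^6$ and, for $s\in[s_0,\tau]$,
\[ \omega(s):=\ell^{-1}+s,\qquad m(s):=(1+\Lambda\omega(s))^{\mp1},\qquad r(s):=\eps\ell^{-4}+\eps\int_s^\tau\frac{m(\rho)}{\rho^2}\,\d\rho. \]
Then $r\le C\eps/s\le\ell^{-4}$ and $1/s\le C|r'|/r$. Also, $r\ge c\eps/s$ for $s\le\tau/2$.

Let $\Xi:=\Psi^{-1}$, and let $\Xi_r$ be its convolution with an even mollifier at scale $\sqrt r$. Since $\Lip(\Xi-\mathrm{id})\le2\ell^{-2}$,
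\begin{equation}\label{eq:moll}
r^{-1/2}|\Xi_r-\Xi|+|\nabla\Xi_r-\Id|+r^{1/2}\big(|\nabla^2\Xi_r|+|\partial_r\Xi_r|\big)\le C\ell^{-2}.
\end{equation}
Define
\[ \zeta:=\Xi_{r(s)}(Z(s,y)),\qquad \Pi:=(\Sigma+r(s)Q^{-1})^{-1},\qquad q:=\tfrac12\,\zeta\cdot\Pi\zeta, \]
and the tube $\T:=\{(s,y):s_0\le s\le\tau,\ q\le2\ell^2\}$. On $\T$ we have $|Z-v_0|\le C/\ell$, with $C$ independent of $\Lambda$ for small $\eps$. Hence $\T$ is a compact subset of the region described by Lemma \ref{lem:field}-(iii).

\begin{proposition}[Gaussian barriers]\label{pro:barrier}
There exist constants $\Lambda,C_1$ and, for each sign, a smooth function $k(s)$ with
\[ k(\tau)=0,\qquad |k|\le C\ell,\qquad k(s_0)=-h_\eps(\B)+O(\log\ell), \]
such that the following inequalities hold on $\T$.
\begin{enumerate}[(i)]
\item $\pm\,\N\big(-A+\eps(q+k)\big)\ge0$.
\item For the sign $+$ and every small enough $c_1>0$, $\ \N\big(-A+\eps(q+k+r^{C_1}e^{c_1q})\big)\ge0$.
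\end{enumerate}
\end{proposition}

\begin{proof}
Let $\nu:=\Pi\zeta$ and
\[ D:=\partial_s-\nabla_pH(y,-\nabla A)\cdot\nabla+\tfrac\eps2\Tr[a(y)\nabla^2]. \]
The first-order part of $D$ differentiates along the extremals, so it annihilates $Z$. Lemma \ref{lem:field}, \eqref{eq:moll} and $r\le\ell^{-4}$ then give
\[ s\nabla\zeta=\Id+O(\omega),\qquad |(s\nabla\zeta)^{-1}|\le C,\qquad |D\zeta|\le C\,\frac{\eps}{s^2}\,\frac{\ell^{-2}}{\sqrt r}. \]
Since $\partial_r\Pi=-\Pi Q^{-1}\Pi$,
\[ Dq=\tfrac12|r'|\,\nu\cdot Q^{-1}\nu+\nu\cdot D\zeta+\tfrac\eps2\Tr[a(y)\nabla\zeta^\top\Pi\nabla\zeta]. \]
We use $|\Pi|\le C/r$, $a(y)=a(x)+O(s)$ and $|\nu|/\sqrt r\le|\nu|^2+1/r$ to obtain
\begin{equation}\label{eq:Dq}
Dq=\frac{\eps}{2s^2}\Big[\big(m+O(\ell^{-2})\big)\,\nu\cdot Q^{-1}\nu+\Tr[a(x)\Pi]\Big]+O\Big(\omega\frac{|r'|}r\Big).
\end{equation}

On $\T$ we have $|\nu|\le C\ell/\sqrt r$. Distinguishing $s\le\tau/2$ and $s\ge\tau/2$, we find $|\eps\nabla q|\le C\ell^{-2}\le\ell^{-1}$. Let $R$ be any average of $\nabla_p^2H(y,\cdot)$ over the segment from $-\nabla A$ to $-\nabla A+\eps\nabla q$. Since $\nabla^2_pH(y,-\nabla A)$ is the inverse of $\nabla_v^2L(\gamma_Z(s),\dot\gamma_Z(s))$, we have $R=Q^{-1}+O(\omega)$ and $R\ge c\,\Id$. Therefore
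\begin{equation}\label{eq:mu}
s^2\,\nabla q\cdot R\nabla q=\mu\ \nu\cdot Q^{-1}\nu\qquad\text{with}\quad(1+C_0\omega)^{-1}\le\mu\le1+C_0\omega,
\end{equation}
where $C_0$ does not depend on $\Lambda$. We take $\Lambda:=2C_0$, so that $\pm(\mu-m)\ge c/\ell$.

(i) By the equation for $A$ and Taylor's formula, for some $R$ as above,
\begin{align*}
\eps^{-1}\N(-A+\eps q)&=-Dq+\tfrac\eps2\nabla q\cdot R\nabla q+\tfrac12\Tr[a(y)\nabla^2A]\\
&=\frac{\eps}{2s^2}\big(\mu-m+O(\ell^{-2})\big)\,\nu\cdot Q^{-1}\nu-b(s)+O\Big(\omega\frac{|r'|}{r}\Big),
\end{align*}
where
\[ b(s):=\frac{\eps}{2s^2}\Tr[\hat a(\hat\Sigma+r\,\Id)^{-1}]-\frac1{2s}\Tr\hat a. \]
The first term has the sign $\pm$. So (i) holds with $k(s):=\int_s^\tau(b\pm C\omega|r'|/r)$, and $|k|\le C\int|r'|/r\le C\ell$.

It remains to compute $k(s_0)$. Since $s\le\min(T,C\eps/r)$,
\[ \int_{s_0}^\tau\omega\frac{|r'|}r\,\d s\le\frac1\ell\log\frac{r(s_0)}{r(\tau)}+\int_{\eps\ell^{-4}}^\infty\min\Big(T,\frac{C\eps}r\Big)\frac{\d r}r\le C\log\ell. \]
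Using $\eps/s^2=|r'|(1+O(\omega))$, we deduce that
\[ k(s_0)=\tfrac12\Tr\Big[\hat a\Big(\log(\hat\Sigma+r(s_0)\Id)-\log(\hat\Sigma+r(\tau)\Id)\Big)\Big]-\tfrac12\Tr\hat a\,\log\frac{\tau}{s_0}+O(\log\ell). \]
Up to $O(\log\ell)$, the three logarithms equal $0$, $\log(\Id+\hat\Sigma/\eps)-\ell\,\Id$ and $\ell$, respectively. Hence $k(s_0)=-h_\eps(\B)+O(\log\ell)$.

(ii) Let $\phi:=r^{C_1}e^{c_1q}$. By convexity of $H$, adding $\eps\phi$ to the barrier increases $\eps^{-1}\N$ by at least
\[ -D\phi+\eps\nabla q\cdot R\nabla\phi=\phi\Big[C_1\frac{|r'|}r+c_1\big(-Dq+\eps\nabla q\cdot R\nabla q\big)-\frac{c_1^2\eps}2\nabla q\cdot a\nabla q\Big], \]
for another average $R$. By \eqref{eq:Dq} and \eqref{eq:mu}, $-Dq+\frac\eps2\nabla q\cdot R\nabla q\ge-C|r'|/r$. The bracket is thus nonnegative for $C_1$ large and $c_1$ small.
\end{proof}

\begin{proposition}[Upper bound]\label{pro:upper}
If $\B$ is an $\ell^{-2}$-ellipsoid with $e:=\max_\B J\le\eps\ell^2$, then
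\[ \varphi^\eps_t(x)-\varphi^0_t(x)\le e-\eps h_\eps(\B)+C\eps\log\ell. \]
\end{proposition}

\begin{proof}
We use the barrier (ii) attached to $(2\ell)^{-1}\B$. By \eqref{eq:hprop}, this dilation changes the entropy by $O(\log\ell)$. If $(\tau,y)\in\T$, then
\[ \zeta\in\Sigma^{1/2}\overline B_1+2\ell\sqrt{r(\tau)}\,Q^{-1/2}\overline B_1, \]
so $Z(\tau,y)$ lies within $C\sqrt\eps/\ell$ of $\B$. By \eqref{eq:sqrt}, $J(Z)\le e+C\eps$, that is, $u^\eps(\tau,y)\le e+C\eps-A(\tau,y)$. On the lateral boundary $\{q=2\ell^2\}$, the term $\eps r^{C_1}e^{c_1q}$ tends to infinity uniformly as $\eps\to0$, while $u^\eps$ and $A$ stay bounded. By comparison,
\begin{equation}\label{eq:intube}
u^\eps\le e+C\eps-A+\eps(q+k+e^{c_1q})\qquad\text{on }\T.
\end{equation}

To go from time $s_0$ to time $0$, write $\gamma=\gamma_{v_0}$, $p=\nabla_vL(\gamma,\dot\gamma)$ and $z=y-\gamma(s)$. We work in the region $0\le s\le s_0$, $|z|^2\le\ell^{3/2}\eps s_0$. Set $\alpha:=(1+2\|a\|_\infty)^{-1}$ and
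\begin{align*}
G(s,y)&:=\Big(\frac{2s_0}{s+s_0}\Big)^d\exp\frac{\alpha|z|^2}{\eps(s+s_0)},\\
U(s,y)&:=e-\eps h_\eps(\B)+C\eps\log\ell-\int_0^sL(\gamma,\dot\gamma)-p(s)\cdot z+\eps(s_0-s)+C\eps G.
\end{align*}
At $s=s_0$ we have $q\le C(1+|z|^2/(\eps s_0))$, so this slice of the region lies in $\T$. There, we also have
\[ -A\le-\int_0^{s_0}L(\gamma,\dot\gamma)-p(s_0)\cdot z+C|z|^2/s_0. \]
If $c_1$ is small enough, \eqref{eq:intube} thus gives $u^\eps\le U$ at $s=s_0$. The same inequality holds on the lateral boundary, where $\eps G\to\infty$.

A direct computation shows that $(\partial_s+\dot\gamma\cdot\nabla+\frac\eps2\Tr[a\nabla^2])G\le0$. Using $H(y,P)\ge-P\cdot\dot\gamma-L(y,\dot\gamma)$ and the Euler-Lagrange equation, we get
\[ \N U\ge L(\gamma,\dot\gamma)+\nabla_xL(\gamma,\dot\gamma)\cdot z-L(y,\dot\gamma)+\eps\ge\eps-C|z|^2\ge0. \]
Hence $u^\eps(0,x)\le U(0,x)$, which is the claim.
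\end{proof}

The lower bound allows for a perturbation of the terminal cost. This is only needed for Theorem \ref{thm:selection}.

\begin{proposition}[Lower bound]\label{pro:lower}
Let $\psi:\R^d\to[0,1]$ be continuous, and let $\varphi^\eps$ solve \eqref{eq:HJB} with terminal cost $g-\eps\ell\psi$. Let $\B_1,\dots,\B_N$ be $\ell^{-2}$-ellipsoids centred in $\{J\le\delta_0\}$, with $N\le\eps^{-d}$, and let $e_1,\dots,e_N\ge-\eps\ell$. Assume that each $v$ with $J(v)\le\eps\ell^2$ belongs to some $\B_j$ such that $e_j\le J(v)-\eps\ell\psi(\gamma_v(\tau))$. Then
\[ \varphi^\eps_t(x)-\varphi^0_t(x)\ge\min_j\big(e_j-\eps h_\eps(\B_j)\big)-C\eps\log(N\ell). \]
\end{proposition}

\begin{proof}
Let $\T_j,q_j,k_j$ be attached to $\B_j$ with the sign $-$. Set
\[ f_j:=e_j/\eps+q_j+k_j\quad(j\ge1),\qquad f_0(s):=C_2\log(s/\eps). \]
For $j\ge1$, $u_j:=-A+\eps f_j$ is a subsolution on $\T_j$. By Lemma \ref{lem:field}-(i), $u_0:=-A+\eps f_0$ is a subsolution on $(0,\tau]\times\R^d$ if $C_2$ is large. All these functions have uniformly bounded gradients. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and supported in $[0,2)$. For a constant $\kappa$ to be chosen, define on $[s_0,\tau]\times\R^d$
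\[ f:=-\kappa\log\Big[e^{-f_0/\kappa}+\sum_{j\ge1}\chi(q_j/\ell^2)\,e^{-f_j/\kappa}\Big],\qquad u:=-A+\eps f, \]
where the $j$-th term is extended by zero outside $\T_j$.

We claim that $\N u\le\eps$. Outside the tubes, $u=u_0$. At a point of some tube, $A$ is smooth. Let $I$ consist of $0$ and of the indices $j$ such that $q_j<\ell^2$ at this point. Since $f_j\ge q_j-C\ell$, each remaining term is $O(\eps^{-C}e^{-\ell^2/\kappa})$, together with its derivatives of order at most two. On the other hand, $e^{-f_0/\kappa}\ge\eps^C$. Up to an error $O(\eps^2)$ in $\N u$, we may therefore replace $u$ by
\[ u_I:=-\kappa\eps\log\sum_{j\in I}e^{-u_j/(\kappa\eps)}. \]
Let $w_j$ be the probability weights proportional to $e^{-u_j/(\kappa\eps)}$, and let $P_j:=\nabla u_j$. Then $\partial_su_I=\sum w_j\partial_su_j$, $\nabla u_I=\bar P:=\sum w_jP_j$, and
\[ \nabla^2u_I=\sum w_j\nabla^2u_j-\frac1{\kappa\eps}\sum w_j(P_j-\bar P)\otimes(P_j-\bar P). \]
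The uniform convexity of $H$ on bounded sets of momenta gives
\[ \N u_I\le\sum w_j\,\N u_j+\Big(\frac{\|a\|_\infty}{2\kappa}-c\Big)\sum w_j|P_j-\bar P|^2\le0, \]
once $\kappa$ is a large enough constant. This proves the claim.

At time $\tau$, let $V(y):=A(\tau,y)+g(y)-\varphi^0_t(x)$. If $V(y)>\eps\ell^2$, then $\eps f\le\eps f_0\le V-\eps\ell$. Otherwise, Lemma \ref{lem:field}-(ii) gives $y=\gamma_v(\tau)$ with $J(v)=V(y)$. For the index $j$ provided by the assumption, $\Xi(v)\in\Sigma^{1/2}\overline B_1$, so $q_j\le1$ by \eqref{eq:moll}. Hence $\eps f\le e_j+\eps\le V-\eps\ell\psi+\eps$. In both cases, $u(\tau,\cdot)\le u^\eps(\tau,\cdot)+\eps$.

Moreover, $u-u^\eps\to-\infty$ as $|y|\to\infty$, because $K>\Lip(g)$. Comparison yields $u^\eps\ge u-C\eps$. The minimum in the statement is nonpositive, since $\M$ is covered, and $f_0(s_0)\ge0$. We thus obtain
\[ u^\eps(s_0,\cdot)\ge E-A(s_0,\cdot),\qquad E:=\min_j\big(e_j-\eps h_\eps(\B_j)\big)-C\eps\log(N\ell). \]
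On $[\eps,s_0]$, we compare with the subsolution $E-A+C_2\eps\log(s/s_0)$. This gives $u^\eps(\eps,y)\ge E-C\eps\log\ell-K|y-x|$. On $[0,\eps]$, we conclude with the subsolution
\[ E-C\eps\log\ell-K\sqrt{\eps^2+|y-x|^2}-C(\eps-s).\qedhere \]
\end{proof}

\subsection{Subanalytic and smooth settings}\label{subsec:tame}

We call a set or a map \emph{definable} if it is globally subanalytic. This class contains the semialgebraic sets, the compact subanalytic sets, and the restrictions of analytic maps to compact boxes. It is stable under first-order constructions, and a definable function on an open set is $\mathcal C^1$ on a definable dense open subset \cite{DM96}. A definable family is the family of fibres of a definable set or map. We use two further results.
\begin{enumerate}[(a)]
\item \emph{Quasi-convex decomposition} \cite{KP06}. A definable set in $\R^d\times\R^n$ is a finite union of definable sets with the following property. Any two points $z,z'$ of the same fibre over $\R^n$ are joined, inside this fibre, by a piecewise $\mathcal C^1$ arc of length at most $C_d|z-z'|$.
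\item \emph{Uniformisation and resolution} \cite[Theorem 0.1 and Section 4]{BM88}. A compact subanalytic set is the union of finitely many images of cubes $[-1,1]^n$ under maps that are analytic near these cubes. One can arrange that each coordinate of each map is either identically zero, or a monomial times a nowhere vanishing analytic function.
\end{enumerate}

\begin{lemma}[Covering by ellipsoids]\label{lem:cover}
Let $(S_\lambda)$ be a definable family of subsets of a fixed ball of $\R^d$. There exists $C$ such that, for all $\lambda$ and all $0<\delta\le\eta^2\le1/C$, the set $S_\lambda$ is covered by at most $(\eta^{-1}\log(1/\delta))^C$ $\eta$-ellipsoids $\B_j$ that satisfy
\[ C^{-1}\B_j\subset S_\lambda+B_{C\delta}. \]
The pairs $(\Psi_j,\Sigma_j)$ can be taken in one definable family, independent of $\lambda,\delta,\eta$.
\end{lemma}

\begin{proof}
Write $S=S_\lambda$. We first prove, for all small $\delta$ and $\eta$, a weaker statement: there are that many pairs, in a definable family, with
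\[ \Lip(\Psi_j-\mathrm{id})\le C\eta,\qquad\Psi_j(\Sigma_j^{1/2}\overline B_1)\subset S+B_{C\delta},\qquad S\subset\bigcup_j\Psi_j(C\Sigma_j^{1/2}\overline B_1). \]
We argue by induction on $d$, the case $d=0$ being trivial.

Let $\rho$ be the distance to the complement of the open set $S+B_{2\delta}$. Let $S'$ be the set of points of $S+B_\delta$ near which $\rho$ is $\mathcal C^1$. It is dense in $S+B_\delta$. Our ellipsoids are closed, so it suffices to cover $S'$. On $S'$ we have $\delta\le\rho\le C$ and $|\nabla\rho|=1$. Hence $S'$ is covered by $C\eta^{1-d}\log(1/\delta)$ sets of the form
\[ \{z\in S':\ |\rho(z)-r|\le r/10,\ |\nabla\rho(z)-e|\le\eta\},\qquad r>0,\quad|e|=1. \]
These sets form a definable family. By (a), each one splits into a bounded number of pieces on which $z\mapsto\rho(z)-e\cdot z$ is $C_d\eta$-Lipschitz.

Let $P$ be a nonempty piece, and extend this function from $P$ to $\R^d$ by
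\[ f(z):=\inf_{\bar z\in P}\{\rho(\bar z)-e\cdot\bar z+C_d\eta|z-\bar z|\}. \]
For small $\eta$, the level set $\{e\cdot z+f(z)=r\}$ is the graph $\{z'+\phi(z')e:z'\in e^\perp\}$ of a $C\eta$-Lipschitz function $\phi$. Each point $z=z'+z_de$ of $P$ satisfies $|z_d-\phi(z')|\le r/5$ and $B(z,9r/10)\subset S+B_{2\delta}$. If $P'$ is the projection of $P$ on $e^\perp$, we therefore have
\[ P\subset\big\{z'+(\phi(z')+\xi)e:\ z'\in P',\ |\xi|\le r/2\big\}\subset S+B_{2\delta}. \]
We identify $e^\perp$ with $\R^{d-1}$ through an orthonormal frame, treated as an extra parameter. The sets $P'$ then form a definable family, and the induction hypothesis applies. For each resulting pair $(\Psi',\Sigma')$, put
\[ \Psi(z'+\xi e):=\Psi'(z')+\big(\phi(\Psi'(z'))+\xi\big)e,\qquad\Sigma:=\Sigma'\oplus\frac{r^2}4. \]
Then $\Lip(\Psi-\mathrm{id})\le C\eta$, and the two inclusions follow from the previous display. Each step is a first-order construction with finitely many real parameters, so these pairs belong to a definable family. This completes the induction.

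To conclude, apply the weaker statement to the family of intersections of the sets $S_\lambda$ with cubes, with $\eta/C$ in place of $\eta$. Use cubes of side $\eta/C'$, and multiply each $\Sigma_j^{1/2}$ by $C$. As $\Psi_j$ is bi-Lipschitz and $\delta\le\eta^2$, the resulting matrices are bounded by $\eta^2\Id$ if $C'$ is large and $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
A point of $\M$ is an ellipsoid with $\Sigma=0$, so $F^\eps\le0$. By \eqref{eq:hprop}, only the ellipsoids with $\max_\B J\le\eps\ell^2$ matter in the infimum. Proposition \ref{pro:upper} then gives $\varphi^\eps-\varphi^0\le F^\eps+C\eps\log\ell$.

In case (i), $L$ and its extremals are analytic. Hence $(t,x,v)\mapsto J_{t,x}(v)$ is definable on compact boxes. For each integer $1\le i\le\lceil\ell^2\rceil$, cover $\{J\le i\eps\}$ by Lemma \ref{lem:cover} with $\delta=\eps$ and $\eta=\ell^{-2}$. Give these ellipsoids the value $e_j=(i-1)\eps$. The assumptions of Proposition \ref{pro:lower} hold with $\psi=0$ and $N\le\ell^C$. Since $J$ is Lipschitz, $J\le e_j+C\eps$ on $C^{-1}\B_j$. By \eqref{eq:hprop},
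\[ e_j-\eps h_\eps(\B_j)\ge\max_{C^{-1}\B_j}J-\eps h_\eps(C^{-1}\B_j)-C\eps\ge F^\eps-C\eps, \]
and the lower bound follows.

In case (ii), cover $\{J\le1\}$ by $C\eps^{-d/n}$ cubes of side $\eps^{1/n}$. On each cube, $J$ is within $C_n\eps$ of a polynomial $P$ of degree less than $n$. The sets $\{v\in\text{cube}:P(v)\le(i+C_n)\eps\}$ belong to a semialgebraic family that depends only on $d$, $n$ and the ambient ball. We cover these sets instead and argue as before. Now $N\le\eps^{-d/n}\ell^{C_n}$, so that $\log(N\ell)\le d\ell/n+C_n\log\ell$.
\end{proof}

We turn to the existence of the coefficient $\theta$.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
We treat both statements at once. In the first, $\K$ is a point and $a(x)$ is a fixed matrix. Let $\mathcal F$ be the definable family of ellipsoids that Lemma \ref{lem:cover} associates with the sets $\{J_{t,x}\le e\}$, for $(t,x)\in\K$ and $e\le1$. We enlarge it so that it contains all points and is stable under dilations. Let $G(\eps,\eta)$ be the supremum of $h_\eps(x,\B)$ over $(t,x)\in\K$ and over the $\eta$-ellipsoids $\B\in\mathcal F$ contained in $\{J_{t,x}\le\eps\}$. We claim that, for some $\theta\ge0$ and $p\ge2$,
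\begin{equation}\label{eq:G}
G(\eps,\ell^{-p})=\theta\ell+O(\log\ell).
\end{equation}

For each such $(t,x,\B)$ with $0<\eps\le\eta\le1/2$, choose an orthonormal eigenbasis $(u_i)$ of $\hat\Sigma$. Put $\sigma_i:=\eps+u_i\cdot\hat\Sigma u_i$ and $c_i:=u_i\cdot\hat au_i$, so that
\[ h_\eps=\tfrac12\sum_ic_i\log(\sigma_i/\eps). \]
The resulting tuples $(\eps,\eta,\sigma,c)$ form a bounded definable set $\mathcal D$. Apply (b) to its closure, and discard the charts on which $\eps$ vanishes identically. On each remaining chart, with coordinates $w$, we have $\eps\asymp|w^\alpha|$ and $\eta\asymp|w^\beta|$ for some multi-indices $\alpha,\beta$, and each $\sigma_i$ is comparable to a monomial. As $\eps\le\eta$ and $\eps\le\sigma_i$, these monomials only involve the variables $w_j$ with $\alpha_j>0$. Consequently,
\begin{equation}\label{eq:chart}
\ell=\sum_{\alpha_j>0}\alpha_j\log\frac1{|w_j|}+O(1),\qquad h_\eps=\sum_{\alpha_j>0}\mu_j(w)\,\alpha_j\log\frac1{|w_j|}+O(1),
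\end{equation}
with analytic functions $\mu_j\ge0$. Define
\[ \theta:=\max\big\{\mu_j(w):\ \text{all charts},\ \alpha_j>0,\ w_j=0,\ w^\beta=0\big\}. \]
This set is nonempty, because $\mathcal D$ contains points with $\eps=\eta$ arbitrarily small. Choose $p\ge2$ larger than $|\beta|$ for every chart.

If $\eta=\ell^{-p}$, then $|w_i|\le C/\ell$ for some $i$ with $\beta_i>0$. Setting $w_i$ and $w_j$ to zero shows that $\mu_j(w)\le\theta+C(|w_j|+1/\ell)$. By \eqref{eq:chart}, $h_\eps\le\theta\ell+C$.

Conversely, let $(j,w^*)$ realise the maximum, and let $\eps$ be small. For $i\ne j$, take $w_i:=w_i^*$ if $w_i^*\ne0$, and $w_i:=\ell^{-2p}$ otherwise. Choose $w_j>0$ such that $\eps(w)\in[c\eps,\eps/2]$. Then $|w-w^*|+\eta(w)\le C\ell^{-2p}$, and \eqref{eq:chart} gives the value $\theta\ell+O(\log\ell)$ for the entropy. Approximating this point by points of $\mathcal D$ and using \eqref{eq:hprop} proves \eqref{eq:G}.

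Now Proposition \ref{pro:upper} gives
\[ G(\eps,\ell^{-p})\le\Theta_\eps(\K)\le\eps^{-1}\max_\K(\varphi^0-\varphi^\eps)+C\log\ell. \]
For the opposite bound, cover $\{J\le\eps\ell^2\}$ by Lemma \ref{lem:cover} with $\delta=\eps$ and $\eta=\ell^{-p}$. Then $C^{-1}\B_j\subset\{J\le\eps'\}$, where $\eps':=2\eps\ell^2$. Proposition \ref{pro:lower} with $e_j=0$ and \eqref{eq:hprop} yield
\[ \eps^{-1}\max_\K(\varphi^0-\varphi^\eps)\le G\big(\eps',|\log\eps'|^{-p}\big)+C\log\ell. \]
By \eqref{eq:G}, all these quantities equal $\theta\ell+O(\log\ell)$. Finally, $\varphi^\eps-\varphi^0\le C\eps\log\ell$ by Proposition \ref{pro:upper}, which allows us to insert absolute values.
\end{proof}

For selection, we isolate a criterion that will be used again in Section \ref{sec:examples}.

\begin{lemma}[Selection criterion]\label{lem:select}
Let $\vartheta$ be any upper semicontinuous function on $\M$, with maximum $\theta$, such that $\varphi^\eps_t(x)\le\varphi^0_t(x)-\theta\eps\ell+o(\eps\ell)$. Assume that $\{J\le\eps\ell^2\}$ is covered by at most $\ell^C$ $\ell^{-2}$-ellipsoids that meet it. Assume also that $\limsup h_\eps/\ell\le\vartheta(v)$ along every sequence of these ellipsoids whose centres tend to $v\in\M$ as $\eps\to0$. Then the conclusion of Theorem \ref{thm:selection} holds for $\vartheta$.
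\end{lemma}

\begin{proof}
Let $\psi:\R^d\to[0,1]$ be Lipschitz and vanish near $\{\gamma_v(\tau):\vartheta(v)=\theta\}$. On the compact set $\{v\in\M:\gamma_v(\tau)\in\operatorname{supp}\psi\}$ we have $\vartheta\le\theta-\beta$, for some $\beta\in(0,1]$. Put $e_j:=-\beta\eps\ell$ if $\B_j$ contains a point $v$ with $J(v)\le\eps\ell^2$ and $\psi(\gamma_v(\tau))>0$, and $e_j:=0$ otherwise. By compactness,
\[ \min_j\big(e_j-\eps h_\eps(\B_j)\big)\ge-\theta\eps\ell-o(\eps\ell). \]
Let $\tilde\varphi^\eps$ be the value function for the terminal cost $g-\beta\eps\ell\psi$. We bound it below by Proposition \ref{pro:lower}, and above by using the control that drives $X^\eps$:
\[ \varphi^0_t(x)-\theta\eps\ell-o(\eps\ell)\le\tilde\varphi^\eps_t(x)\le\varphi^\eps_t(x)+o(\eps\ell)-\beta\eps\ell\,\E[\psi(X_T^\eps)]. \]
Hence $\E[\psi(X^\eps_T)]\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:selection}]
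Use the covering of $\{J\le\eps\ell^2\}$ from the proof of Theorem \ref{thm:rate}. Since $C^{-1}\B_j\subset\{J\le2\eps\ell^2\}$, the condition on the entropies follows from \eqref{eq:hprop} and the definition of the local exponent. The condition on $\varphi^\eps$ follows from \eqref{eq:expansion}.
\end{proof}

\section{Explicit coefficients and optimality of the remainder}\label{sec:examples}

We fix $(t,x)$ and start with minimisers that admit a normal form. No analyticity is needed here. The statement covers Morse-Bott manifolds of minimisers and, by the splitting lemma, all smooth minima of corank one and finite order.

\begin{proposition}[Normal forms]\label{pro:normal}
Consider finitely many $\mathcal C^2$ embeddings $\Phi:[-2,2]^d\to\R^d$ such that the sets $\Phi((-1,1)^d)$ cover $\M$. Assume that, for each of them,
\[ J_{t,x}(\Phi(z))\asymp\sum_{i:\,n_i<\infty}|z_i|^{n_i}\qquad\text{for some}\quad\infty\ge n_1\ge\dots\ge n_d\ge2. \]
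For $v=\Phi(z)\in\M$ with $z\in[-1,1]^d$, let $Q=\nabla_v^2L(x,v)$. Let $u_1,\dots,u_d$ be the Gram-Schmidt orthonormalisation of $\partial_1\Phi(z),\dots,\partial_d\Phi(z)$ for the scalar product $Q$, and put
\[ \vartheta(v):=\sum_{i=1}^d\Big(\frac12-\frac1{n_i}\Big)\,Qu_i\cdot a(x)\,Qu_i, \]
taking the largest value if several charts apply. Then \eqref{eq:expansion} holds with $\theta(t,x)=\max_\M\vartheta$, and the conclusion of Theorem \ref{thm:selection} holds for $\vartheta$.
\end{proposition}

\begin{proof}
Given $v=\Phi(z)\in\M$ and a level $e$, put $\rho_i:=e^{1/n_i}$ if $n_i<\infty$, and $\rho_i:=c\ell^{-2}$ otherwise. With $E:=\nabla\Phi(z)$, let
\[ \Sigma:=E\operatorname{diag}(\rho_i^2)E^\top,\qquad\Psi(w):=\Phi(z+E^{-1}w)\quad\text{on }\Sigma^{1/2}\overline B_1. \]
If $c$ is small, $\Psi-\mathrm{id}$ is $\ell^{-2}$-Lipschitz on this set, and we extend it to $\R^d$ with the same constant. For $e=\eps/C$, the resulting ellipsoid lies in $\{J\le\eps\}$. For $e=C\eps\ell^2$, at most $\ell^C$ such ellipsoids cover $\{J\le\eps\ell^2\}$.

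Write $Q^{1/2}E=OR$, where the orthogonal matrix $O$ has columns $Q^{1/2}u_i$ and $R$ is upper triangular. The $\rho_i$ are nonincreasing, so $\operatorname{diag}(\rho_i)^{-1}R\operatorname{diag}(\rho_i)$ and its inverse are bounded. Hence $\hat\Sigma$ is comparable to $O\operatorname{diag}(\rho_i^2)O^\top$. Since the logarithm is operator monotone, for both values of $e$,
\[ h_\eps=\tfrac12\sum_iQu_i\cdot a(x)Qu_i\,\log(1+\rho_i^2/\eps)+O(1)=\ell\sum_i\Big(\frac12-\frac1{n_i}\Big)Qu_i\cdot a(x)Qu_i+O(\log\ell). \]
Propositions \ref{pro:upper} and \ref{pro:lower} and Lemma \ref{lem:select} conclude.
\end{proof}

\begin{example}[A sphere of minimisers]\label{ex:sphere}
Take $H=|p|^2/2$, a constant matrix $a$, and $g(y)=-|P_ky|$, where $P_k$ is the projection on the first $k$ coordinates. At $x=0$,
\[ J(v)=\tfrac\tau2\big[(|P_kv|-1)^2+|v-P_kv|^2\big], \]
so $\M$ is the unit sphere of $\R^k$. If $a_k$ is the upper left $k\times k$ block of $a$, then
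\[ \vartheta(v)=\tfrac12(\Tr a_k-v\cdot a_kv),\qquad\theta=\tfrac12\big(\Tr a_k-\lambda_{\min}(a_k)\big). \]
For $a=\Id$, we recover the value $(k-1)/2$ computed in \cite{CD25a} by the Cole-Hopf formula. If $\lambda_{\min}(a_k)$ is simple, the optimally controlled particle ends near one of two antipodal points, in the direction where the noise is weakest.
\end{example}

For general singularities, $\theta$ can be compared with the classical threshold. Under the assumptions of Theorem \ref{thm:rate}, $\operatorname{vol}\{J\le\eps\}=\eps^{\lambda+o(1)}$ for some $\lambda\ge0$ \cite{CLR00}. When $J$ is analytic, $\lambda$ is its real log canonical threshold.

\begin{proposition}[Comparison with volumes]
Under the assumptions of Theorem \ref{thm:rate}, let $\kappa_-$ and $\kappa_+$ be the smallest and largest eigenvalues of the matrices $a(x)\nabla_v^2L(x,v)$, $v\in\M$. Then
\[ \kappa_-\Big(\frac d2-\lambda\Big)\le\theta(t,x)\le\kappa_+\Big(\frac d2-\lambda\Big). \]
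\end{proposition}

\begin{proof}
The centres of the ellipsoids contained in $\{J\le\eps\}$ approach $\M$. Hence $h_\eps(\B)$ lies between $(\kappa_--o(1))V(\B)$ and $(\kappa_++o(1))V(\B)$, where
\[ V(\B):=\tfrac12\log\det(\Id+\hat\Sigma/\eps)=\log\big(\eps^{-d/2}\operatorname{vol}(\B+B_{\sqrt\eps})\big)+O(1). \]
By \eqref{eq:sqrt}, $\B+B_{\sqrt\eps}\subset\{J\le C\eps\}$, so $V(\B)\le(d/2-\lambda+o(1))\ell$. Conversely, cover $\{J\le\eps/2\}$ by Lemma \ref{lem:cover} with $\delta=\eps/C$ and $\eta=\ell^{-2}$. The member of largest volume provides an ellipsoid $\B\subset\{J\le\eps\}$ with $V(\B)\ge(d/2-\lambda-o(1))\ell$.
\end{proof}

In the setting of \cite{CD25a} we have $\kappa_\pm=1$, so $\theta=d/2-\lambda$. The constant $d/2$ found there corresponds to $\lambda=0$, which occurs when the optimal velocities fill an open set.

In the last two examples, $H=|p|^2/2$, $a=\Id$, $T=1$ and $(t,x)=(0,0)$. Given a semiconcave-on-bounded-sets function $P\ge0$ that vanishes somewhere and grows fast enough, we take $g(y)=\min\{P(y)-|y|^2/2,1\}$. For the choices of $P$ below, $g$ is Lipschitz and semiconcave, and $J=\min\{P,1+|v|^2/2\}$.

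\begin{example}[The remainder is optimal]
Let $d=2$ and $P=y_1^2y_2^2+y_1^6+y_2^6$, so that $g$ is semialgebraic. Integrating first in the smaller of the two variables,
\[ \int_{\R^2}e^{-J/\eps}\asymp\int_0^{\eps^{1/6}}\min\big(y,\sqrt\eps/y\big)\,\d y\asymp\sqrt\eps\,\ell. \]
By \eqref{eq:CH}, $\varphi^\eps_0(0)-\varphi^0_0(0)=\frac12\eps\log\eps-\eps\log\ell+O(\eps)$. The remainder in \eqref{eq:expansion} is therefore attained.
\end{example}

\begin{example}[Semiconcavity is not enough]\label{ex:cantor}
Let $d=1$, and let $P$ be the squared distance to the middle-thirds Cantor set, whose dimension is $\mathsf d=\log2/\log3$. Then $\int e^{-J/\eps}\asymp\eps^{(1-\mathsf d)/2}$, and \eqref{eq:CH} gives the error $\frac{\mathsf d}2\eps\log\eps+O(\eps)$. However, every interval contained in $\{J\le\eps\ell^2\}$ has length at most $C\sqrt\eps\,\ell$, so that $F^\eps=O(\eps\log\ell)$. Some regularity beyond semiconcavity is thus necessary in Theorem \ref{thm:laplace}.
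\end{example}

\end{document}
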